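\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathcal C}

\DeclareMathOperator{\cpr}{cpr}

\title[]{The maximal cp-rank up to a polylogarithmic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest cp-rank $p_n$ of an $n \times n$ completely positive matrix and show that $p_n = \binom n2 - O(\log^2 n)$. The upper bound $p_n \leq \binom n2$ holds for all $n \geq 3$ and comes from diagonal scalings of faces of the completely positive cone. The lower bound comes from a quadratic form over the real Puiseux series, almost every off-diagonal coefficient of which contributes an isolated zero. We also show that the cp-rank of a matrix is at most the number of edges plus the number of components of its graph.
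\end{abstract}

\medskip

\section{Introduction}

Let $\CP_n$ be the cone of $n \times n$ \emph{completely positive} matrices, that is, of the sums $X = b_1 b_1^T + \dots + b_h b_h^T$ with $b_i \in \RR_{\geq 0}^n$. It is closed, pointed, and full-dimensional in the space of symmetric matrices. The least possible number of terms is the \emph{cp-rank} $\cpr(X)$. We are concerned with
$$
p_n = \max \{ \cpr(X) : X \in \CP_n \}.
$$

Finding $p_n$ is a long-standing problem \cite{BDS}. Carath\'eodory's theorem gives $p_n \leq \binom{n+1}2$. Drew, Johnson and Loewy \cite{DJL} conjectured that $p_n = \lfloor n^2/4 \rfloor$ for $n \geq 4$, which Bomze, Schachinger and Ullrich disproved for $n \geq 7$ \cite{BSU14, BSU15}. The best general bounds known to us are $p_n \geq n^2/2 - O(n^{3/2})$ from \cite{BSU15} and $p_n \leq \binom{n+1}2 - 4$ for $n \geq 5$ from \cite{SBBJS}. We improve both, showing in Theorems~\ref{thm:upper} and~\ref{thm:lower} that
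$$
\binom n2 - O(\log^2 n) \;\leq\; p_n \;\leq\; \binom n2 \qquad (n \geq 3).
$$
This settles the asymptotics of $p_n$ up to and including the linear term. It does not give the exact value, and we do not know whether $p_n = \binom n2$ for large $n$.

Let $R$ be the ordered field of real Puiseux series in $t$, in which a series has the sign of its term of lowest valuation. Our use of free coefficients echoes Yu's study of the positive semidefinite cone over $R$ \cite{Yu}. She observed that once a suitable part of a symmetric matrix dominates, the remaining coefficients can be chosen freely without harming positivity. She also obtained rank one summands from the facets of a lifted point configuration. We use free coefficients and facets of a similar kind to produce isolated zeros of a quadratic form.

\section{Scalings of faces and the upper bound}

For $c \in \RR^n$ and a symmetric matrix $X$, let $c \cdot X$ be the matrix with entries $e^{c_i + c_j} X_{ij}$. This action corresponds to translation along the lineality space of the tropical cone in \cite{Yu}. It preserves $\CP_n$ and permutes its faces. For a face $F$, let $L(F)$ be the linear space of those $c$ with $(sc) \cdot F = F$ for all $s \in \RR$.

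\begin{lemma}
\label{lem:drop}
Let $F' \subsetneq F$ be faces of $\CP_n$, and let $q$ be the codimension of $L(F) \cap L(F')$ in $L(F)$. Then $\dim F' + q \leq \dim F - 1$.
\end{lemma}

\begin{proof}
Let $U$ be a complement of $L(F) \cap L(F')$ in $L(F)$. The set $\{c \in U : c \cdot F' = F'\}$ is a closed subgroup of $U$ containing no line, so it is discrete. Distinct faces have disjoint relative interiors. Hence $(c, Y) \mapsto c \cdot Y$ is injective for $c$ in a small ball in $U$ and $Y$ in the relative interior of $F'$. This continuous map takes values in the relative boundary of $F$, which is homeomorphic to $\RR^{\dim F - 1}$. The inequality follows from invariance of domain.
\end{proof}

The \emph{graph} of $X \in \CP_n$ has vertices $1, \dots, n$ and an edge $ij$ whenever $i < j$ and $X_{ij} > 0$. Let $\rho(F, X)$ be the rank of the linear map on $L(F)$ that sends $c$ to the vector of differences $c_i - c_j$ along these edges.

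\begin{theorem}
\label{thm:face}
If $X$ lies in a face $F$ of $\CP_n$, then
$$
\cpr(X) \leq \dim F - \rho(F, X).
$$
The inequality is strict if $X$ lies in the relative boundary of $F$.
\end{theorem}

\begin{proof}
We use induction on $\dim F$, the case $F = \{0\}$ being trivial.

Suppose first that $X$ lies in a face $F' \subsetneq F$, and let $q$ be as in Lemma~\ref{lem:drop}. Restricting a linear map to a subspace of codimension $q$ lowers its rank by at most $q$, so $\rho(F', X) \geq \rho(F, X) - q$. By induction and the lemma,
$$
\cpr(X) \leq \dim F' + q - \rho(F, X) \leq \dim F - 1 - \rho(F, X).
$$

Now let $X$ be in the relative interior of $F$. Take a nonzero $x \geq 0$ with $xx^T \in F$. Choose $c \in L(F)$ so generic that $c_i = c_j$ only if these two coordinates agree on all of $L(F)$. Let $v$ be the leading coefficient of the vector $(t^{c_i} x_i)_i$. In other words, $v$ agrees with $x$ at those indices of the support of $x$ where $c$ is smallest, and is zero elsewhere. Then $vv^T$ is a limit of positive multiples of $(-sc) \cdot xx^T$ as $s \to \infty$, so $vv^T \in F$. Moreover, every element of $L(F)$ is constant on the support of $v$.

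Let $\lambda > 0$ be maximal with $X' = X - \lambda vv^T \in F$, so that $X'$ is in the relative boundary of $F$. The graphs of $X$ and $X'$ differ only in edges inside the support of $v$. On such edges the differences $c_i - c_j$ vanish for all $c \in L(F)$. Thus $\rho(F, X') = \rho(F, X)$, and the first case gives
\[
\cpr(X) \leq 1 + \cpr(X') \leq \dim F - \rho(F, X). \qedhere
\]
\end{proof}

\begin{corollary}
If the graph of $X \in \CP_n$ has $e$ edges and $\kappa$ connected components, then $\cpr(X) \leq e + \kappa$.
\end{corollary}

\begin{proof}
Let $F$ be the face of matrices whose graph is contained in that of $X$. Then $\dim F \leq n + e$ and $L(F) = \RR^n$, so $\rho(F, X) = n - \kappa$.
\end{proof}

For complete graphs this gives $\binom n2 + 1$. To save one more term we move to the boundary of the cone, as was done in \cite{SBJS}.

\begin{theorem}
\label{thm:upper}
For all $n \geq 3$ we have $p_n \leq \binom n2$.
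\end{theorem}

\begin{proof}
The factors $b_i$ of $X$ are bounded in terms of its trace, so the matrices of cp-rank at most a given number form a closed set. We may therefore assume that $X$ is an interior point of $\CP_n$, hence has positive entries, and that $X_{12} X_{23} \neq X_{13} X_{22}$.

Let $S_\varepsilon = I + \varepsilon e_1 e_2^T$ and $Y_\varepsilon = S_{-\varepsilon} X S_{-\varepsilon}^T$. For $j \geq 2$, the $(1,j)$ entry of $Y_\varepsilon$ is $X_{1j} - \varepsilon X_{2j}$, which is negative for large $\varepsilon$. Thus $Y = Y_\varepsilon$ is on the boundary of $\CP_n$ for some $\varepsilon > 0$. Since $X = S_\varepsilon Y S_\varepsilon^T$ and $S_\varepsilon$ has nonnegative entries, $\cpr(X) \leq \cpr(Y)$.

We have $Y_{ij} = X_{ij} > 0$ for $i, j \geq 2$, and $Y_{12}, Y_{13}$ are not both zero. So the graph of $Y$ is connected and $\rho(\CP_n, Y) = n - 1$. By Theorem~\ref{thm:face},
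\[
\cpr(Y) \leq \binom{n+1}2 - (n-1) - 1 = \binom n2. \qedhere
\]
\end{proof}

For $n = 6$ this recovers the bound $p_6 \leq 15$ of \cite{SBBJS}.

\section{Zeros of quadratic forms over Puiseux series}

The lower bounds in \cite{BSU14, BSU15} come from real quadratic forms with finitely many rays of zeros in the nonnegative orthant. The same reasoning applies to forms with coefficients in $R$, evaluated at real points.

\begin{lemma}
\label{lem:zeros}
Let $Q$ be a quadratic form in $n$ variables over $R$ with $Q(w) \geq 0$ for all $w \in \RR^n_{\geq 0}$. Suppose that its zeros in $\RR^n_{\geq 0}$ lie on finitely many rays, and that the matrices $ww^T$ at these zeros span a space of dimension $d$. Then $p_n \geq d$.
\end{lemma}

\begin{proof}
Pick a zero $w$ on each ray. The matrices $ww^T$ generate a cone of dimension $d$. It contains a matrix $X$ outside the finitely many subspaces spanned by fewer than $d$ generators. If $X = \sum b_i b_i^T$ with $b_i \in \RR^n_{\geq 0}$, then $\sum Q(b_i)$ depends only on $X$, so it equals zero. Hence every $b_i$ is a zero of $Q$, and there are at least $d$ terms.
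\end{proof}

Our form will be
$$
Q(x, y) = Q_0(x) + t\, Q_1(x, y), \qquad x \in \RR^N, \quad y \in \RR^m,
$$
where $Q_0$ and $Q_1$ are real and $N$ is logarithmic in $m$. Wherever $Q_0$ is positive, so is $Q$, whatever the coefficients of $Q_1$ may be. We first construct $Q_0$.

Fix $r \geq 5$, put $k = r + 1$, and consider the cycle with vertices $0, 1, \dots, 2r+2$ in this order. For $1 \leq p \leq r$, we say that the vertices $2p$ and $2p+1$ form \emph{position} $p$. We place the coordinates of $x$ at the vertices of the cycle as follows.
\begin{itemize}
\item Each vertex $v$ with $2 \leq v \leq 2r+1$ carries six \emph{letters} $c = (v, A)$, one for each nonempty proper subset $A$ of $\{1,2,3\}$. The letter is \emph{double} if $|A| = 2$.
\item The vertex $0$ carries a \emph{flag} $c'$ for each letter $c$.
\item Each of the vertices $0$, $1$, $2r+2$ carries one \emph{blank}.
\end{itemize}
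There are $N = 24r + 3$ coordinates in all. Let $H$ be the graph joining two distinct coordinates when they sit at equal or adjacent vertices. It arises from an odd cycle by substituting cliques for vertices, as in \cite{Chvatal}, and its stability number is $k$.

A \emph{state} is a stable set of size $k$ in $H$, identified with its indicator vector $u$. It consists of one coordinate at each vertex of a maximum stable set of the cycle. A state uses at most two of the vertices $0, 1, 2r+2$, so it has a letter at all positions except possibly one. Define
$$
Q_0(x) = k \sum_a x_a^2 + 3k \sum_{ab \in E(H)} x_a x_b - \Big( \sum_a x_a \Big)^2 .
$$

\begin{lemma}
\label{lem:states}
The form $Q_0$ is nonnegative on $\RR^N_{\geq 0}$, and its zeros there are the nonnegative multiples of states.
\end{lemma}

\begin{proof}
The theorem of Motzkin and Straus \cite{MS} says that for a graph $H$ with stability number $k$ and for $x \geq 0$,
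$$
k \sum_a x_a^2 + 2k \sum_{ab \in E(H)} x_a x_b \geq \Big( \sum_a x_a \Big)^2 .
$$
Thus $Q_0(x) \geq k \sum_{ab \in E(H)} x_a x_b \geq 0$, and every zero has stable support. Given such a support, the Cauchy--Schwarz inequality shows that a nonzero $x$ is a zero exactly when it has $k$ equal nonzero entries.
\end{proof}

\section{Lifted states and their lower facets}

We will lift the states to suitable heights and find $m$ facets of the resulting lower hull. The facets are indexed by the words of a perfect hash code, whose existence follows from a standard random choice; see for instance \cite{KM}.

\begin{lemma}
\label{lem:code}
If $m \geq 3$ and $r \geq 18 \log_2 m + 12$, then there are words $w_1, \dots, w_m \in \{1,2,3\}^r$ any three of which take three different values in at least five positions.
\end{lemma}

\begin{proof}
Choose the words independently and uniformly. For a given triple, the number $Z$ of such positions is binomial with parameters $r$ and $2/9$. Since $(8/9)^6 < 1/2$,
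$$
\Pr(Z \leq 4) \leq 16\, \mathbb E[2^{-Z}] = 16\, (8/9)^r \leq 4 m^{-3}.
$$
There are fewer than $m^3/6$ triples.
\end{proof}

Fix such words. A letter $(v, A)$ at position $p$ is \emph{good} for $j$ if $w_j(p) \in A$, and \emph{bad} for $j$ otherwise. Let $s(x) = \frac1k \sum_a x_a$, so that $s = 1$ on all states. Define
\begin{align*}
h(x) &= s(x)^2 - \frac34 \sum_{c} x_c x_{c'} + \frac1{r^2} \sum_{\{c,d\}} x_c x_d, \\
\ell_j(x) &= s(x) - \frac12 \sum_{c \text{ bad for } j} x_c - \frac12 \sum_{c \text{ good for } j} x_{c'} \qquad (1 \leq j \leq m).
\end{align*}
In $h$, the first sum is over all letters and the second is over unordered pairs of distinct double letters. A state $u$ contains at most one flag. Put $\varphi(u) = 1$ if $u$ contains some letter together with its flag, and $\varphi(u) = 0$ otherwise. Let $\tau(u) \leq r$ be the number of double letters in $u$. Then
\begin{equation}
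\label{eqn:height}
h(u) = 1 - \frac34 \varphi(u) + \frac1{r^2} \binom{\tau(u)}2, \qquad \text{so} \qquad \frac14 \leq h(u) < \frac32 .
\end{equation}
We call $j$ \emph{active} at $u$ if $\ell_j(u) > 0$.

\begin{lemma}
\label{lem:facets}
The forms $\ell_1, \dots, \ell_m$ have the following properties.
\begin{enumerate}
\item We have $\ell_j(u) \leq \sqrt{h(u)}$ for every state $u$, and the states attaining equality span $\RR^N$.
\item At most two indices are active at any state. If two are active, then the inequality in \textup{(1)} is strict for both.
\item For $i \neq j$ there is a state $u$ with $\ell_i(u) = \ell_j(u) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $\ell_j(u) \leq 1$. If $u$ contains both $c$ and $c'$, then $\ell_j(u) \leq 1/2$, whether $c$ is good or bad for $j$. By (\ref{eqn:height}) this proves the inequality in (1), and shows that it is strict when $\tau(u) \geq 2$.

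Fix $j$, and let $V$ be the span of the states attaining equality. Choose a \emph{base} coordinate at each vertex: the letter $(v, \{w_j(p)\})$ if $v$ is in position $p$, and the blank otherwise. For $v$ modulo $2r+3$, let $u_v$ be the state made of the base coordinates at $v, v+2, \dots, v+2r$. Then $\ell_j(u_v) = h(u_v) = 1$, so $u_v \in V$. The vector $u_{v+2} - u_v$ is the difference of the base unit vectors at $v-1$ and $v$. These differences together with $u_0$ span all base unit vectors, which therefore lie in $V$.

Now let $c$ be a letter at a vertex $v$. One of the maximum stable sets $\{0, 2, 4, \dots, 2r\}$ and $\{0, 3, 5, \dots, 2r+1\}$ contains $v$. Start from its state of base coordinates, and consider two changes: replace the coordinate at $v$ by $c$, and replace the blank at $0$ by $c'$. Making both changes gives a state with $\ell_j = 1/2$ and $h = 1/4$. If $c$ is good for $j$, then the first change alone gives a state with $\ell_j = h = 1$. If $c$ is bad, then the second change alone does. In either case, taking differences shows that $V$ contains the unit vectors of $c$ and $c'$. Thus $V = \RR^N$.

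If $j$ is active at $u$, then $u$ has at most one letter that is bad for $j$. Given three indices, $u$ has letters in at least four positions where their words take three different values. Each of these letters is bad for one of the three indices, so the three cannot all be active.

Suppose that $i \neq j$ are both active. Since $m \geq 3$, the words $w_i$ and $w_j$ differ in at least five positions, and $u$ has letters in at least four of them. Each of these letters that is not double is bad for $i$ or for $j$, and there can be at most two such letters. Hence $\tau(u) \geq 2$, which proves (2).

For (3), take the blank at $0$ and the letters $(2p, \{w_i(p), w_j(p)\})$ for $1 \leq p \leq r$.
\end{proof}

Part (1) says that when each state $u$ is lifted to height $\sqrt{h(u)}$, every $\ell_j$ defines a lower facet of the convex hull. As at the end of \cite{Yu}, each facet gives a rank one form, in our case $(y_j - \ell_j(x))^2$.

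\section{Free coefficients and the lower bound}

With one variable $y_j$ for each facet, let
$$
Q_1(x, y) = h(x) + \sum_{j=1}^m \big( y_j^2 - 2 \ell_j(x) y_j \big) + 2 \sum_{i < j} \beta_{ij} y_i y_j .
$$
The coefficients $\beta_{ij}$ are still free. We choose each of them so as to create a zero of its own.

For a state $u$ at which $i$ and $j$ are active, consider the function
$$
g_u(y_i, y_j) = 2 \ell_i(u) y_i + 2 \ell_j(u) y_j - y_i^2 - y_j^2 - h(u).
$$
By Lemma~\ref{lem:facets}(2), it is negative on both coordinate axes. Hence the set $D_u = \{g_u \geq 0\}$ is either empty or a closed disc, possibly of radius zero, centered at $(\ell_i(u), \ell_j(u))$ and contained in the open positive quadrant. For the state in Lemma~\ref{lem:facets}(3) we have $g_u(1,1) = 2 - h(u) > 0$. So the maximum
\begin{equation}
\label{eqn:beta}
\beta_{ij} = \max_{u} \; \max_{(y_i, y_j) \in D_u} \frac{g_u(y_i, y_j)}{2 y_i y_j},
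\end{equation}
taken over the states at which $i$ and $j$ are active, is attained and is positive.

\begin{lemma}
\label{lem:form}
With these coefficients, $Q = Q_0 + t Q_1$ is nonnegative on $\RR^{N+m}_{\geq 0}$, and its zeros there lie on finitely many rays. The matrices $ww^T$ at these zeros span a space of dimension at least $\binom m2 + mN$.
\end{lemma}

\begin{proof}
Let $(x,y) \geq 0$ be real and nonzero. If $Q_0(x) > 0$, then $Q(x,y) > 0$. If $x = 0$, then $Q_1(0, y) > 0$, because all $\beta_{ij}$ are positive. By Lemma~\ref{lem:states} and homogeneity, it remains to show that for each state $u$, the function $y \mapsto Q_1(u, y)$ is nonnegative on $\RR^m_{\geq 0}$ and has finitely many zeros there.

If $j$ is not active at $u$, then the terms involving $y_j$ add up to at least $y_j^2$. We may therefore assume that $y$ is supported on the active indices, of which there are at most two. If there are none, then $Q_1(u,y) = h(u) > 0$. If only $j$ is active, then
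$$
Q_1(u, y) = \big( h(u) - \ell_j(u)^2 \big) + \big( y_j - \ell_j(u) \big)^2,
$$
which is nonnegative by Lemma~\ref{lem:facets}(1) and has at most one zero.

If $i$ and $j$ are active, then $Q_1(u, y) = 2 \beta_{ij} y_i y_j - g_u(y_i, y_j)$. This is nonnegative on the closed quadrant by (\ref{eqn:beta}), and it is positive on the boundary of the quadrant. Every zero is thus an interior minimum. If there were two zeros, then the restriction of this quadratic function to the line through them would have two double roots and would vanish identically. That is impossible, since the line meets the boundary of the quadrant. So there is at most one zero here as well.

Next we list some zeros. For each pair $i < j$, a point attaining the maximum in (\ref{eqn:beta}) gives a zero $(u, y)$ in which $y$ has support exactly $\{i,j\}$. For each $j$, Lemma~\ref{lem:facets}(1) provides $N$ linearly independent states $u$ with $\ell_j(u) = \sqrt{h(u)}$, and each gives a zero $(u, \ell_j(u) e_j)$.

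Consider a linear relation among the matrices $ww^T$ at these $\binom m2 + mN$ zeros. Only one of them has a nonzero $(y_i, y_j)$ entry, so the zeros of the first kind have coefficient zero. The entries in row $y_j$ and the columns of $x$ then give a relation among the $N$ independent vectors $\ell_j(u) u$ chosen for $j$. Hence all coefficients vanish.
\end{proof}

\begin{theorem}
\label{thm:lower}
Let $N = 24 \lceil 18 \log_2 n \rceil + 291$. If $n \geq N + 3$, then
$$
p_n \geq \binom n2 - \binom N2 .
$$
\end{theorem}

\begin{proof}
Take $r = \lceil 18 \log_2 n \rceil + 12$, so that $N = 24r + 3$, and put $m = n - N$. Then $3 \leq m \leq n$, and Lemma~\ref{lem:code} applies. By Lemmas~\ref{lem:zeros} and~\ref{lem:form}, we have $p_n \geq \binom m2 + mN = \binom n2 - \binom N2$.
\end{proof}

Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} gives the following.

\begin{corollary}
The maximal cp-rank is $p_n = \frac{n^2}2 - \frac n2 + O(\log^2 n)$.
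\end{corollary}

The tropical analogue of the cp-rank is the symmetric Barvinok rank. It is finite exactly on the tropical positive semidefinite matrices \cite{Yu}, and there it does not exceed $\max(n, \lfloor n^2/4 \rfloor)$ \cite{CC}. That count sees only the valuations of the entries. The zeros counted in Lemma~\ref{lem:form} also depend on their coefficients, and they account for all pairs of variables except those among the $N$ coordinates of $x$.

\end{document}
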